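\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HM}{\Omega^k\mathcal{M}}
\newcommand{\HT}{\Omega^k\mathcal{T}}
\newcommand{\sing}{\underline{\kappa}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
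\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}

\title[Strata of $k$-differentials over Teichm\"uller space]{Fractional framings and strata of $k$-differentials over Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the primitive non-hyperelliptic components of strata of $k$-differentials over Teichm\"uller space. For holomorphic abelian differentials this extends the classification of Calderon and Salter from $g\ge5$ to every genus in which such components exist. For each $k\ge2$, and in particular for quadratic differentials, we treat all strata of genus $g\ge5$, with zeros and poles of any order. In all of these cases we show that the monodromy group in the mapping class group of the punctured surface is the full stabilizer of the winding number function.
\end{abstract}
\maketitle

\section{Introduction}

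A \emph{$k$-differential} on a closed Riemann surface $X$ of genus $g$ is a nonzero meromorphic section $\xi$ of $K_X^{\otimes k}$. Given nonzero integers $\sing=(m_1,\dots,m_n)$ with sum $k(2g-2)$, let $\HM(\sing)$ be the stratum of pairs $(X,\xi)$ whose zeros and poles have orders $m_1,\dots,m_n$. Let $\HT(\sing)$ be the corresponding stratum over the Teichm\"uller space of the closed surface $\Sigma_g$. A component is \emph{primitive} if its members are not powers of differentials of lower order. It is \emph{hyperelliptic} if each member has a hyperelliptic involution preserving its divisor.

The components of $\HM(\sing)$ are known (Theorem \ref{thm:moduli}). Over Teichm\"uller space, Calderon and Salter \cite{CS21} proved that for holomorphic abelian differentials of genus $g\ge5$, the non-hyperelliptic components correspond to $r$-spin structures, where $r=\gcd(\sing)$. We remove their restriction on the genus, and we pass from $k=1$ to all $k$. Our standing hypothesis is
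\begin{equation}\tag{$*$}\label{range}
k=1\text{ and }g\ge3,\qquad\text{or}\qquad k\ge2\text{ and }g\ge5.
\end{equation}
When $k=1$, all differentials are assumed to be holomorphic. When $k\ge2$, arbitrary poles are allowed.

Let $Z$ be the set of zeros and poles of $\xi$. The turning of curves in the flat metric defines a class $w\in H^1(UT(X\setminus Z);\frac1k\Z)$ on the unit tangent bundle, called the \emph{$k$-framing} of $\xi$. The reduction $\phi$ of $kw$ modulo $r$ extends across $Z$. It is a \emph{$(k,r)$-structure}: a class in $H^1(UT\Sigma_g;\Z/r\Z)$ with value $k$ on the fiber. Set $d=\gcd(k,r)$. Modulo $d$, a $(k,r)$-structure is a homomorphism $H_1(\Sigma_g)\to\Z/d\Z$, and we call the structure \emph{primitive} if this homomorphism is onto. A $(1,r)$-structure is an $r$-spin structure, and is always primitive.

\begin{maintheorem}[Classification of strata]\label{A}
Assume \eqref{range}. The invariant $\phi$ is a bijection from the primitive non-hyperelliptic components of $\HT(\sing)$ to the primitive $(k,r)$-structures on $\Sigma_g$, so that there are exactly
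\[
r^{2g}\prod_{p\mid d,\ p\text{ prime}}\left(1-p^{-2g}\right)
\]
such components. The one exception is that for $k=1$, $g=3$ and $r$ even, the bijection is with the $28\,(r/2)^6$ structures of odd Arf invariant.
\end{maintheorem}

The genus bounds are optimal for $k=1$ and $k=2$. In genus $2$ every holomorphic abelian component is hyperelliptic. In genus $4$ the quadratic stratum $\sing=(12)$ has two primitive non-hyperelliptic components over moduli space \cite{Lan,CM}, which framings cannot distinguish (Lemma \ref{lem:orbits}). We make no claims about $k\ge2$ with $g\le4$, or about meromorphic abelian differentials.

Theorem \ref{A} comes from a monodromy computation which also keeps track of the points of $Z$.

\begin{maintheorem}[Monodromy of strata]\label{B}
Assume \eqref{range}, and let $\mathcal H$ be a primitive non-hyperelliptic component of $\HM(\sing)$. The image of $\pi_1^{\mathrm{orb}}(\mathcal H)$ in $\Mod(\Sigma_g,Z)$ is the stabilizer of $w$. Its image in $\Mod(\Sigma_g)$ is the stabilizer of $\phi$.
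\end{maintheorem}

The group theory behind Theorem \ref{B} takes place on a compact surface $S$ with nonempty boundary. For a $k$-framing $w$ of $S$, let $G_w^\partial\le\Mod(S)$ be its stabilizer relative to the boundary (Section \ref{ss:groups}). The \emph{admissible subgroup} $\T_w\le G_w^\partial$ is generated by the Dehn twists about nonseparating curves of winding number zero.

\begin{maintheorem}[Generating the stabilizer]\label{C}
Assume \eqref{range}, and let $w$ be a primitive $k$-framing of a surface $S$ of genus $g$. There is an exact sequence
\[
1\to\T_w\to G_w^\partial\xrightarrow{\ \mu\ }2(\Z/k\Z)\to0.
\]
In particular, $G_w^\partial=\T_w$ if and only if $k\le2$.
\end{maintheorem}

For $k\ge3$, therefore, the monodromy cannot be computed from twists in nonseparating cylinders alone.

\para{Application: quadratic differentials}
The case $k=2$ of Theorem \ref{A} reads as follows.

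\begin{corollary}
Let $g\ge5$. A stratum of quadratic differentials over Teichm\"uller space has $r^{2g}$ primitive non-hyperelliptic components if $r$ is odd, and $r^{2g}-(r/2)^{2g}$ if $r$ is even.
\end{corollary}

\para{Application: finite generation}
Strata are quasi-projective orbifolds, so their fundamental groups are finitely generated. Theorem \ref{B} thus has a purely topological consequence.

\begin{corollary}
In the setting of Theorem \ref{B}, the stabilizer of $w$ in $\Mod(\Sigma_g,Z)$ is finitely generated.
\end{corollary}

\para{Relation to previous work}
For $k=1$ and $g\ge5$, all three theorems are due to Calderon and Salter. The statements on closed surfaces are in \cite{CS21}, which builds on \cite{Cal,Sal}. The framed statements are in \cite{CS23}, where it is suggested that $g\ge3$ should suffice. Theorems \ref{B} and \ref{C} confirm this. In low genus, Hamenst\"adt \cite{Ham} found Dehn twist generators for the stabilizers in $\Mod(\Sigma_g)$ of $2$-spin structures (odd for $g\ge3$, even for $g\ge4$) and of odd $4$-spin structures in genus $3$. Her results account for the corresponding cases of Theorem \ref{A}. The equality of the admissible subgroup with the stabilizer of an $r$-spin structure on a closed surface is in \cite{CS21} for $g\ge3$.

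For $k=2$, Walker \cite{Wal} bounded the number of components over Teichm\"uller space, and determined it for strata with sufficiently many zeros of the same order. We know of no earlier result covering general $\sing$ for any $k\ge2$.

We use the classification over moduli space as an input. For $k\le2$ it is in \cite{KZ,Lan,CM,CG}. For $k\ge3$ it is the main theorem of the preprint \cite{AA} of Apisa and Aygun, on which Theorems \ref{A} and \ref{B} depend in that range.

Two organizing ideas are taken from \cite{Sal,CS21}: producing admissible twists from a push subgroup, and comparing groups along the Johnson filtration. The graph of curves of winding number $\pm1$ was used by Hamenst\"adt \cite{Ham}. The surgeries of Section \ref{sec:strata} are versions of those in \cite{KZ,EMZ,CG}. More specific debts are noted where they occur.

\para{Outline of Theorem \ref{C}}
The proof occupies Section \ref{sec:johnson} and has three steps. The homomorphism $\mu$ is the only obstruction on homology, and there is none in the image of the Johnson homomorphism. What remains is to find the separating twists in $\T_w$. A subsurface with nontrivial holonomy is not spanned by a chain of admissible curves, so the chain relation does not apply to it. We deal with this by running the Euclidean algorithm on the boundary values of four-holed spheres (Lemma \ref{lem:lantern}).

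\para{Outline of Theorems \ref{A} and \ref{B}}
We do not use finite generating sets. In Section \ref{sec:push} we show that a group contains $\T_w$ once it contains the twists about all admissible curves which cross one suitable arc exactly once. In Section \ref{sec:strata} we verify this condition by attaching a thin handle to a flat surface and dragging one of its ends around. This works when $n\le2$. Rotating one part of a surface against another gives the mapping classes outside $\T_w$, and breaking up singularities gives all $n$.

\section{Fractional framings}\label{sec:framings}

This section sets up $k$-framings, classifies them up to the mapping class group, and defines the groups and homomorphisms that we need.

\para{Conventions}
Surfaces are compact, connected and oriented, and curves are simple. A boundary component is oriented with the surface on its left, and its winding number is then called its \emph{value}. A \emph{genus $j$ subsurface} has one boundary component, and a \emph{torus} is a genus $1$ subsurface. We write $\partial_1,\dots,\partial_n$ for the components of $\partial S$, with $n\ge1$. Put $V=H_1(S;\Z)$. The radical $R$ of the intersection form on $V$ is spanned by the $\partial_i$. We use the chain relation, the lantern relation and disk-pushing maps as in \cite{FM}.

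\subsection{Basic properties}

\begin{definition}[$k$-framing]
A \emph{$k$-framing} of $S$ is a class $w\in H^1(UTS;\frac1k\Z)$ with value $1$ on the fiber. The \emph{winding number} $w(c)$ of an oriented curve is the value of $w$ on its tangent lift. Reducing modulo $\Z$ gives the \emph{holonomy} $h:V\to\frac1k\Z/\Z$, and $w$ is \emph{primitive} if $h$ is onto. A subsurface is \emph{integral} if $h$ vanishes on it.
\end{definition}

Define integers $m_i$ by $w(\partial_i)=-1-m_i/k$. For the framing of a $k$-differential, these are the orders of the singularities. Every $k$-framing is the sum of an ordinary framing and a class pulled back from $S$. The following formulas of Humphries--Johnson \cite{HJ} and Johnson \cite{JohS} therefore continue to hold.
\begin{enumerate}
\item[(W1)] (Twist-linearity) $w(T_c(x))=w(x)+\pair{x,c}w(c)$.
\item[(W2)] (Homological coherence) The boundary values of any subsurface $F$ sum to $\chi(F)$.
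\item[(W3)] There is a function $q:V\to\frac1k\Z/2\Z$ such that $q([c])=w(c)+1$ for every curve $c$, and $q(u+v)=q(u)+q(v)+\pair{u,v}$.
\end{enumerate}
By (W2), a band sum of two disjoint curves $c,c'$ has winding number $w(c)+w(c')\pm1$, for compatible orientations. From (W1) and (W2) we also obtain:
\begin{enumerate}
\item[(W4)] Pushing $\partial_i$ around a loop $\gamma$ changes $w$ by $\pm\frac{m_i}{k}\pair{\cdot,\gamma}$.
\item[(W5)] If $c\cup c'$ bounds a surface of genus $j$ on the left of $c$, then $T_cT_{c'}^{-1}$ changes $w$ by $-2j\pair{\cdot,c}$.
\end{enumerate}

If $k$ is odd, then $\bar q=kq \bmod 2$ is a quadratic form, and $\bar q(\partial_i)=m_i$. If moreover all $m_i$ are even, then $\bar q$ descends to $V/R$, and its Arf invariant is the \emph{Arf invariant} of $w$. In all other cases we say that the Arf invariant is undefined. Recall that adding $\pair{\cdot,u}$ to a nondegenerate quadratic form $\bar q$ changes its Arf invariant by $\bar q(u)$.

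A nonseparating curve $c$ is \emph{admissible} if $w(c)=0$, and is a \emph{unit curve} if $w(c)=\pm1$. A \emph{unit pair} $(a,b)$ consists of an admissible curve $a$ and a unit curve $b$ which meet once.

\subsection{Change of coordinates}
Every automorphism of $V$ which preserves the intersection form and fixes $R$ pointwise is induced by $\Mod(S)$. Indeed, $\Mod(S)$ surjects onto $\Sp(V/R)$, and pushing $\partial_i$ around $\gamma$ acts by $z\mapsto z\pm\pair{z,\gamma}\partial_i$. In particular, every class which is primitive modulo $R$ is represented by a curve. For $u\in V$ we write $T_u(z)=z+\pair{z,u}u$. By (W3),
\begin{equation}\label{eq:transvection}
q(T_uz)=q(z)+\pair{z,u}(q(u)+1).
\end{equation}

For $k=1$ the next lemma is due to Randal-Williams and Kawazumi \cite{RW,Kaw}, and for $k=2$ to Lekili and Polishchuk \cite{LP}.

\begin{lemma}\label{lem:orbits}
Let $S$ have genus at least $2$. Two primitive $k$-framings $w,w'$ with the same boundary values, and the same Arf invariant if it is defined, lie in one $\Mod(S)$-orbit.
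\end{lemma}
\begin{proof}
Choose a symplectic basis $\{x_i,y_i\}$ of a complement $H$ to $R$, with $h(x_1)=0$. Adding a suitable element of $R$ to $x_1$ makes $h|_H$ onto. Then $h|_H$ lifts to a surjection onto $\frac1k\Z$, so after a change of basis $h(y_1)=1/k$ and $h$ vanishes on the other basis vectors. The same applies to $w'$. We may therefore assume that $h=h'$. Then $q'=q+\pair{\cdot,u}$ for some $u\in V$, which matters only modulo $2V+R$. By \eqref{eq:transvection}, if we can arrange that $q(u)=0$, then $T_u$ takes $q$ to $q'$.

Suppose $k$ is odd. Replacing $u$ by $ku$, we have $q(u)\in\Z/2\Z$. If the Arf invariant is defined, then $q(u)=0$ by hypothesis. Otherwise some $m_i$ is odd, and one of $u$ and $u+k\partial_i$ will do.

Suppose $k$ is even. Then $q(ky_1)=1$, and $T_{y_1}^k$ changes $q$ by $\pair{\cdot,y_1}$. We may thus assume that the $y_1$-coordinate of $u\in H$ is zero. Now one of $u$ and $u+ky_1$ will do.

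Once $q=q'$, the difference $w'-w$ is an even integral class which vanishes on $R$. By (W5) it is realized by a product of genus $1$ bounding pair maps.
\end{proof}

The winding numbers of a geometric symplectic basis $\{x_i,y_i\}$ can therefore be prescribed at will, subject only to primitivity and the Arf invariant. Both constraints can be met by taking $w(x_1)=0$ and $w(y_1)\in\{\frac1k,1+\frac1k\}$, leaving all other values free. We use the following consequences without further comment.

\begin{corollary}\label{cor:ccp}
Let $F$ be a surface of genus $j$ with a $k$-framing, not necessarily primitive.
\begin{enumerate}
\item If $j\ge1$, then $F$ contains an admissible curve.
\item If $j\ge2$, then $F$ contains an integral genus $j-1$ subsurface which contains a unit pair. Also, every number whose class modulo $\Z$ lies in the image of the holonomy of $F$ is the winding number of a nonseparating curve in $F$.
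\end{enumerate}
\end{corollary}
\begin{proof}
For (1), apply (W1) and the Euclidean algorithm in a torus. For (2), the framing is a primitive $k'$-framing for some $k'\mid k$, and the discussion above applies.
\end{proof}

\subsection{Framed mapping class groups}\label{ss:groups}
Let $G_w\le\Mod(S)$ be the stabilizer of $w$. Let $\T_w$ be the normal subgroup of $G_w$ generated by twists about admissible curves.

Glue an $(n+1)$-holed sphere to $S$ along all of $\partial S$, obtaining a surface $\widehat S$ with one boundary component, and extend $w$ over $\widehat S$. Then $\Mod(S)$ embeds in $\Mod(\widehat S)$. The lattice $\widehat V=H_1(\widehat S;\Z)$ is unimodular, and $V=R^\perp$ inside it. For $f\in G_w$, the class $f^*w-w$ on $\widehat S$ vanishes on $V$. Hence
\[
k(f^*w-w)=\pair{\cdot,t(f)}
\]
for a homomorphism $t:G_w\to R$. We set $G_w^\partial=\ker t$. This is the subgroup which also preserves winding numbers of arcs. By (W1), a multitwist $f=\prod T_c^{n_c}$ in $G_w$ has
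\begin{equation}\label{eq:t}
t(f)=k\sum n_c\,w(c)[c].
\end{equation}

\begin{lemma}\label{lem:t}
The image of $t$ lies in $R_0:=\{\sum t_i\partial_i : k\sum t_im_i\text{ is even}\}$.
\end{lemma}
\begin{proof}
We may assume $k$ is odd. On $\widehat V$, the forms $\bar q$ and $f^*\bar q=\bar q+\pair{\cdot,t(f)}$ have the same Arf invariant, so $\bar q(t(f))=0$.
\end{proof}

For $k=1$ this constraint appears in \cite{CS23}. Next choose $\hat x\in\widehat V$ with $h=\frac1k\pair{\hat x,\cdot}$ on $\widehat V$. For $f\in G_w^\partial$ we have $f\hat x=\hat x+kv_f$ for some $v_f\in\widehat V$. Define
\[
\mu(f)=\pair{\hat x,v_f}=k\,h(v_f)\in\Z/k\Z.
\]

\begin{lemma}\label{lem:mu}
Let $w$ be primitive and $g\ge2$. Then $\mu$ is a homomorphism, independent of $\hat x$. It vanishes on $\T_w$, and its image is $2(\Z/k\Z)$.
\end{lemma}
\begin{proof}
We have $v_{ff'}=v_f+fv_{f'}$, and replacing $\hat x$ by $\hat x+ku$ changes $v_f$ by $fu-u$. Since $f$ preserves $h$, the first claim follows. If $f$ acts on $\widehat V$ as $T_c^j$, then
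\begin{equation}\label{eq:mu}
\mu(f)=j\pair{\hat x,c}^2/k.
\end{equation}
For admissible $c$ we have $k\mid\pair{\hat x,c}$, so $\mu(T_c)=0$.

If $k$ is even, then $q(\hat x+kv_f)=q(\hat x)$ gives $kq(v_f)=0$ modulo $2$, so $\mu(f)$ is even. Finally, take a two-holed torus with nonseparating boundary curves $e,e'$ of values $-\frac1k$ and $-2+\frac1k$. The multitwist $T_e^{2k-1}T_{e'}$ lies in $G_w^\partial$ by (W1), and has $\mu=2$ by \eqref{eq:mu}.
\end{proof}

\section{Generating the admissible subgroup}\label{sec:push}

In this section and the next, $S$ is a surface of genus $g$ with a primitive $k$-framing $w$, and \eqref{range} holds. The main result of this section is a criterion for a subgroup to contain $\T_w$.

\begin{definition}[Unit cut]
A \emph{unit cut} is a nonseparating curve $\beta$, or a nonseparating arc $\beta$ with both ends on one boundary component, such that one of the two new boundary components of $S\setminus\beta$ has value $-1$. We fix such a component $\Delta$. A subgroup $\Gamma\le\Mod(S)$ \emph{saturates} $\beta$ if $T_a\in\Gamma$ for every admissible curve $a$ which crosses $\beta$ exactly once.
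\end{definition}

\begin{proposition}\label{prop:saturate}
Let $\beta$ be a unit cut which is crossed once by some admissible curve. If $\Gamma$ saturates $\beta$, then $\T_w\le\Gamma$.
\end{proposition}

In Section \ref{ss:pushgroups} we show that saturation passes from one cut to a disjoint one. In Section \ref{ss:graph} we prove the connectivity statement needed to spread it over the surface.

\subsection{Push subgroups}\label{ss:pushgroups}
Let $S_\beta$ be obtained from $S\setminus\beta$ by capping $\Delta$ with a disk. Since $\Delta$ has value $-1$, the framing extends to $S_\beta$. Disk-pushing maps $\pi_1(UTS_\beta)$ to $\Mod(S)$. Following \cite{Sal}, we define the \emph{push subgroup} $\Pi(\beta)$ to be the image of the kernel of $w:\pi_1(UTS_\beta)\to\frac1k\Z$.

This kernel projects isomorphically onto the kernel of $h$ in $\pi_1(S_\beta)$. An admissible simple loop $\gamma$ corresponds to $(T_{\gamma_L}T_{\gamma_R}^{-1})^{\pm1}$, where the two push-offs $\gamma_L,\gamma_R$ are admissible curves in $S$.

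\begin{lemma}\label{lem:transitive}
If $\Gamma$ contains $\Pi(\beta)$ and the twist about one admissible curve crossing $\beta$ once, then $\Gamma$ saturates $\beta$.
\end{lemma}
\begin{proof}
A curve crossing $\beta$ once, at a chosen point, is an arc in $S\setminus\beta$ from $\Delta$ to the other new boundary component. Any such arc is taken to any other by a disk-push: slide the disk to the far end of the first arc and back along the second. The push along $\tilde\gamma\in\pi_1(UTS_\beta)$ changes the winding number of the arc by the total rotation of the disk, which is $\pm w(\tilde\gamma)$. So $\Pi(\beta)$ is transitive on the admissible curves crossing $\beta$ once.
\end{proof}

\begin{lemma}\label{lem:loops}
Let $F$ be any $k$-framed surface with a unit cut $\beta$, an admissible curve $a$ crossing $\beta$ once, and an integral torus disjoint from $a\cup\beta$. Choose a basepoint off $\beta$. Then the kernel of $h$ in $\pi_1(F)$ is generated by admissible simple loops crossing $\beta$ once.
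\end{lemma}
\begin{proof}
Let $K$ be the subgroup generated by these loops. Pushing the basepoint in $F\setminus\beta$ permutes them, so $\pi_1(F\setminus\beta)$ normalizes $K$. As $\pi_1(F\setminus\beta)$ and $K$ generate $\pi_1(F)$, the subgroup $K$ is normal. Say that a curve \emph{dies} if its conjugacy class lies in $K$. Every admissible curve crossing $\beta$ once dies.

Let $b$ be the unit curve parallel to $\Delta$. Let $F'$ be the complement of a regular neighborhood of $a\cup\beta$, where we add to $\beta$ the boundary component it meets if it is an arc. Then $\pi_1(F)$ is generated by $\pi_1(F')$ and by loops representing $a$ and $b$. For a curve $x\subset F'$, write $a+x$ for a band sum along an arc missing $\beta$ and $b$. It crosses each of $\beta$ and $b$ once. If $h(x)=0$, then $T_b^j(a+x)$ is admissible for some $j$, and so dies.

We claim that $b$ dies. Let $x,y$ be a geometric basis of the integral torus, with $x$ admissible. Take an admissible curve $c=T_b^j(a+y)$ meeting $x$ once. Both $c$ and $T_x(c)$ die, so $x$ dies. Hence $a+x$ dies. Its winding number is $\pm1$, so one of $T_b^{\pm1}(a+x)$ also dies. This proves the claim.

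It follows that $\pi_1(F')$ surjects onto $\pi_1(F)/K$, and that every curve in $F'$ with trivial holonomy dies. Since $F'$ has positive genus, the commutator subgroup of $\pi_1(F')$ is generated by simple loops bounding tori \cite[Appendix A]{Put07}. So the surjection factors through $H_1(F')$. If $v\in H_1(F')$ has $h(v)=0$, then some $v+jx$ pairs to $1$ with $y$. This class is represented by a curve, which dies, so $v$ maps to zero. Thus $h$ is injective on $\pi_1(F)/K$.
\end{proof}

\begin{corollary}\label{cor:push}
For every unit curve $b$, we have $\Pi(b)\le\T_w$.
\end{corollary}
\begin{proof}
By \eqref{range}, the surface $S_b$ contains a unit pair and a disjoint integral torus. Apply Lemma \ref{lem:loops} to it.
\end{proof}

\begin{lemma}\label{lem:transfer}
Suppose $\Gamma$ saturates $\beta$. Let $a$ be an admissible curve crossing $\beta$ once, and let $(a',b')$ be a unit pair disjoint from $a\cup\beta$. Then $\Pi(b')\le\Gamma$, and $\Gamma$ saturates $b'$.
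\end{lemma}
\begin{proof}
The complement of $a\cup\beta\cup a'\cup b'$ has genus $g-2$, so by \eqref{range} it contains an integral torus. By Lemma \ref{lem:loops} for $F=S_{b'}$, the group $\Pi(b')$ is generated by elements $T_{\gamma_L}T_{\gamma_R}^{-1}$ in which both curves are admissible and cross $\beta$ once. Hence $\Pi(b')\le\Gamma$.

In the notation of the proof of Lemma \ref{lem:loops}, choose an admissible curve $c=T_b^j(a+b')$ meeting $a'$ once. The twists about $c$ and $T_{a'}(c)$ lie in $\Gamma$, and $T_cT_{a'}(c)=a'$. So $T_{a'}\in\Gamma$, and Lemma \ref{lem:transitive} applies.
\end{proof}

\subsection{The graph of unit curves}\label{ss:graph}
Let $\U$ be the graph whose vertices are the unit curves belonging to some unit pair. Two vertices are adjacent if they belong to disjoint unit pairs. When $k=1$, every unit curve is a vertex, and two are adjacent exactly when they are disjoint with connected complement.

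For $r$-spin structures, Hamenst\"adt \cite{Ham} proved the analogue of the next lemma, also by means of band sums of admissible curves. In genus $3$ her argument uses $r\in\{2,4\}$, so framings need a different one. The use of genus $2$ subsurfaces when $g\ge5$ follows \cite{Sal}.

\begin{lemma}\label{lem:connected}
The graph $\U$ is connected.
\end{lemma}
\begin{proof}
We first recall that for $j\in\{1,2\}$ and $g\ge2j+1$, the graph of genus $j$ subsurfaces, with edges for disjointness, is connected. Take the Humphries generators of $\Mod(S)$ \cite[Section 4.4]{FM} together with the boundary twists, and let $F$ be a neighborhood of the first $2j$ curves of the long chain. Only one generating curve $c$ crosses $\partial F$. The complement of $F\cup c$ has genus $g-j-1\ge j$, so $F$ and $T_c^{\pm1}(F)$ have a common neighbor. Since $\Mod(S)$ is transitive on vertices, connectivity follows as in \cite{Put08}.

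Suppose $k\ge2$. Every genus $2$ subsurface contains a unit pair, and every unit pair lies in such a subsurface. The lemma follows from the case $j=2$.

Now let $k=1$. A \emph{pair} or \emph{triple} will mean a set of two or three disjoint admissible curves $a_i$ with connected complement. Write $a_i^\pm$ for the two sides of $a_i$. An arc $e$ in the complement which joins two different curves determines a band sum $b(e)$, and this is a unit curve. The \emph{type} of $e$ is the set of two sides that it joins. By the usual surgery, any two arcs of one type are joined by a sequence of arcs of that type in which consecutive terms are disjoint.

\emph{Step 1: the band sums of a triple lie in one component of $\U$.}
Two disjoint arcs which use four different sides, and which together involve all three curves, give adjacent vertices. Let $e,e'$ be disjoint arcs of type $\{a_1^+,a_2^+\}$. They cut the complement of the triple into at most two pieces. If some piece contains one of $a_1^-,a_2^-$ and one of $a_3^\pm$, then an arc in that piece gives a common neighbor of $b(e)$ and $b(e')$. Otherwise one piece contains $a_1^-,a_2^-$ and the other contains $a_3^\pm$. Inserting between $e$ and $e'$ an arc which separates $a_3^+$ from $a_3^-$ reduces us to the first case. So each type determines a component. The types $\{a_1^+,a_2^+\}$ and $\{a_1^+,a_2^-\}$ both determine the same component as $\{a_1^-,a_3^+\}$. By symmetry all types determine the same component.

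\emph{Step 2: the band sums of a pair lie in one component.}
The complement of a pair and an arc has positive genus, so it contains an admissible curve. By Step 1 we may therefore change the type of an arc, and it suffices to compare disjoint arcs $e,e'$ of type $\{a_1^+,a_2^+\}$. If $e\cup e'$ separates the complement of the pair, then one piece has positive genus, and Step 1 applies. Otherwise there is an arc $e''$ of type $\{a_1^-,a_2^-\}$ disjoint from both. Cutting along $e\cup e''$, or along $e'\cup e''$, leaves genus $g-2\ge1$, so Step 1 applies twice.

Write $[a_1,a_2]$ for this component. By Step 1, the three pairs in a triple determine the same component.

\emph{Step 3: $[a,a']$ is independent of $a'$.}
The surface $C=S\setminus a$ has genus at least $2$. Every torus $U\subset C$ is disjoint from another torus $U'\subset C$. Hence the component $[U]:=[a,a']$ does not depend on the admissible curve $a'\subset U$, and $[U]=[U']$.

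Let $\pi$ be the group of pushes of $a^+$ in $C$. For a fixed $U$, it is generated by elements $\gamma$ which fix $U$ or $U'$. Each of these satisfies $[f\gamma U]=[fU]$ for all $f\in\Mod(C)$. By induction on word length, $[\gamma U]=[U]$ for all $\gamma\in\pi$.

Suppose tori $U_1,U_2\subset C$ share a nonseparating curve $x$. As $a^+$ has value $0$, (W4) provides $\gamma\in\pi$ with $\gamma x$ admissible. Then $[U_1]=[\gamma U_1]=[\gamma U_2]=[U_2]$. Any two nonseparating curves in $C$ are joined by a sequence of curves in which consecutive terms meet once \cite[Section 4.1]{FM}. So all the $[U]$ agree.

\emph{Conclusion.}
Each admissible curve now determines a component, and curves in disjoint tori determine the same one. By the case $j=1$ above, all band sums of pairs lie in a single component. Finally, every unit curve lies in a torus, whose complement contains a pair and a band sum for it. So every vertex is adjacent to a band sum.
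\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:saturate}]
Choose an admissible curve crossing $\beta$ once, and a unit pair disjoint from both. By Lemmas \ref{lem:transfer} and \ref{lem:connected}, the group $\Gamma$ saturates every vertex $b$ of $\U$ and contains every $\Pi(b)$.

Let $c$ be admissible, and choose a unit pair $(a,b)$ outside a torus containing $c$. Let $c'$ be the band sum of $c$ with the side of $b$ of value $-1$, along an arc missing $a$. Then $c'$ is admissible, and $T_cT_{c'}^{-1}\in\Pi(b)$. The curve $c'$ meets $a$ once. Band summing $a$ with an admissible curve outside the torus spanned by $a$ and $c'$ gives a unit pair $(c',b')$. Hence $T_{c'}\in\Gamma$, and so $T_c\in\Gamma$.
\end{proof}

\section{Framing stabilizers and the admissible subgroup}\label{sec:johnson}

We now prove Theorem \ref{C}. By Lemma \ref{lem:mu}, what must be shown is that $\ker\mu\le\T_w$.

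\subsection{Outline: the Johnson filtration}
Let $\I\le\Mod(S)$ be the subgroup acting trivially on $\widehat V$. Let $\tau:\I\to\wedge^3\widehat V$ be the restriction of the Johnson homomorphism of $\widehat S$ \cite{JohA}. It is equivariant and kills separating twists. It sends the bounding pair map in (W5) to $(\sum_{i=1}^j x_i\wedge y_i)\wedge[c]$, where $\{x_i,y_i\}$ is a symplectic basis for the handles of the surface bounded by $c\cup c'$.

\begin{theorem}[Putman {\cite[Theorem 1.3]{Put07}, \cite[Theorem A]{Put18}}]\label{thm:putman}
For $g\ge2$, the group $\I$ is generated by the separating twists and bounding pair maps of $\widehat S$ whose curves lie in $S$. The kernel of $\tau$ on $\I$ is generated by the twists about separating curves of $\widehat S$ which lie in $S$.
\end{theorem}

Since $\widehat S\setminus S$ is connected and contains $\partial\widehat S$, these curves and pairs of curves bound subsurfaces of $S$. In particular $\tau(\I)\subset\wedge^3V$. Define $C:\wedge^3V\to V$ by
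\[
C(x\wedge y\wedge z)=\pair{x,y}z+\pair{y,z}x+\pair{z,x}y.
\]
Comparing (W5) with the formula for $\tau$ on generators, we find that $f^*w-w=-2\pair{\cdot,C\tau(f)}$ for $f\in\I$. Therefore
\begin{equation}\label{eq:chill}
\I\cap G_w^\partial=\ker(C\circ\tau).
\end{equation}

\begin{lemma}[Step 1]\label{step1}
Every element of $\ker\mu$ acts on $\widehat V$ as some element of $\T_w$ does.
\end{lemma}
\begin{lemma}[Step 2]\label{step2}
$\tau(\T_w\cap\I)=\ker C$.
\end{lemma}
\begin{lemma}[Step 3]\label{step3}
If $F\subset S$ is a subsurface with one boundary component, then $T_{\partial F}\in\T_w$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{C}, assuming the three steps]
Let $f\in\ker\mu$. Multiplying by elements of $\T_w$, we may assume that $f\in\I$ by Step 1, and then that $\tau(f)=0$ by \eqref{eq:chill} and Step 2. Now $f\in\T_w$ by Theorem \ref{thm:putman} and Step 3.
\end{proof}

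Call $a\in V$ an \emph{admissible class} if it is primitive modulo $R$ and $q(a)=1$. Such a class is represented by a curve of even winding number, and hence, by (W5), by an admissible curve.

\subsection{Step 1: The action on homology}
We use Eichler transformations, much as in Janssen's work on vanishing lattices \cite{Jan}. Let $H_0\subset\Lambda\subset V$ be lattices on which $h$ vanishes, with $H_0$ unimodular of rank at least $6$. On $\Lambda$ the function $q$ is a quadratic form with values in $\Z/2\Z$. Call $b$ \emph{null} if $q(b)=0$. Let $E(\Lambda)$ be the group generated by the transvections of $\widehat V$ along admissible classes in $\Lambda$.

\begin{lemma}\label{lem:eichler1}
Let $b,u\in\Lambda$ be orthogonal, with $b$ null. Then $E(\Lambda)$ contains $T_b^2$, and for some $j\in\Z$ it contains the map
\[
P_{b,u}:z\mapsto z+\pair{z,b}u+\pair{z,u}b+j\pair{z,b}b.
\]
\end{lemma}
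\begin{proof}
Under composition, the parameters of such maps combine as
\[
(u,j)(u',j')=(u+u',\,j+j'+\pair{u',u}).
\]
If $a\perp b$, then $T_{a+b}T_a^{-1}$ has parameters $(a,1)$. Choose a unimodular $W\subset H_0$ of rank $4$ orthogonal to $b$. If $a\in\Lambda\cap b^\perp$ has $q(a)=1$ and primitive $W$-component, then $a$ and $a+b$ are both admissible. It suffices to show that such vectors $a$ span $\Lambda\cap b^\perp$.

The lattice $W$ has a symplectic basis on which $q$ is $(1,1,1,1)$ or $(1,1,1,0)$, so it is spanned by such vectors. It also contains primitive vectors with either value of $q$. So for $u\perp W$ there is a primitive $v\in W$ with $q(u+v)=1$, and the spanning claim follows. Finally, $(a,1)(-a,1)=(0,2)$ is $T_b^2$.
\end{proof}

\begin{lemma}\label{lem:eichler2}
Let $z_0\in\widehat V\otimes\Q$ be orthogonal to $H_0$, and let $z\in z_0+\Lambda$. Suppose that $\pair{z_0,\Lambda}=\pair{z,\Lambda}=\Z$. Then $E(\Lambda)$ moves $z$ to $z_0+v$ for some $v\in H_0$. If $v$ is null, then $E(\Lambda)$ moves $z$ to $z_0$.
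\end{lemma}
\begin{proof}
Split $\Lambda=H_0\oplus\Lambda_1$ orthogonally, and write $z=z_1+v$ with $z_1\in z_0+\Lambda_1$ and $v\in H_0$. Choose $u\in\Lambda_1$ such that $N=\pair{z,u}$ generates $\pair{z,\Lambda_1}$. By hypothesis, no prime divides both $N$ and $v$. Choose a primitive null $b\in H_0$ orthogonal to a unimodular plane in $H_0$ containing $v$. Then $P_{b,u}$ replaces $v$ by $v+Nb$, which is primitive.

So assume $v$ is primitive, and choose $b\in H_0$ with $\pair{v,b}=1$. After adding a vector orthogonal to both $v$ and $b$, we may take $b$ to be null. Then $P_{b,z_0-z_1}$ takes $z$ into $z_0+H_0$.

Finally, suppose $z=z_0+v$ with $v$ null. Choose $u\in\Lambda_1$ with $\pair{z_0,u}=-1$. Then $P_{v,u}(z)=z_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{step1}]
Choose a complement $H$ to $R$ in $V$. If $k=1$, set $H_0=H$. If $k\ge2$, use Lemma \ref{lem:orbits} to arrange that $H=\Z x\oplus\Z y\oplus H_0$, where $x,y\perp H_0$ and
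\[
\pair{x,y}=1,\qquad q(x)=0,\qquad h(y)=\tfrac1k,\qquad h(H_0)=0.
\]
Extend $\partial_1,\dots,\partial_{n-1}$ to a symplectic basis $\{\partial_i,\alpha_i\}$ of $H^\perp\subset\widehat V$. Let $f\in\ker\mu$. It preserves $q$ on $\widehat V$ and fixes each $\partial_i$. We will multiply it by admissible transvections until it acts trivially.

Suppose that $f$ fixes $\alpha_1,\dots,\alpha_{i-1}$. Let $\Lambda$ be the kernel of $h$ on $H\oplus\Z\partial_i\oplus\dots\oplus\Z\partial_{n-1}$. Then $f\Lambda=\Lambda$ and $f\alpha_i\in\alpha_i+\Lambda$. Also $\pair{\alpha_i,\Lambda}=\Z$, because $h|_H$ is onto. By Lemma \ref{lem:eichler2} we may assume that $f\alpha_i=\alpha_i+v$ with $v\in H_0$. As $f$ preserves $q$, the vector $v$ is null, so we may assume $f\alpha_i=\alpha_i$. By induction, we reduce to the case $f\in\Sp(H)$.

Suppose now that $k\ge2$. Let $\Lambda=\Z x\oplus\Z ky\oplus H_0$ be the kernel of $h$ on $H$. The condition $\mu(f)=0$ says that $f(x/k)\in x/k+\Lambda$. By Lemma \ref{lem:eichler2} we may assume that $fx=x+kv$ with $v\in H_0$. We claim that $v$ is null. If $k$ is odd, this follows from $q(fx)=q(x)$. If $k$ is even, consider the isomorphism
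\[
H_0\to(H\cap(fx)^\perp)/\Z fx,\qquad u\mapsto u-k\pair{v,u}y.
\]
Since $q(ky)=1$, it pulls $q$ back to $q+\pair{v,\cdot}$. But $f$ identifies the target with $(H_0,q)$. Comparing Arf invariants gives $q(v)=0$.

We may therefore assume that $fx=x$. Then $fy=y+u$ with $u\in\Z x\oplus H_0$, and composing with $P_{x,u}$ gives $fy=y+jx$. Invariance of $q$ forces $j$ to be even. Using $T_x^2$, we arrange that $fy=y$.

For every $k$, we are left with an element of $\Sp(H_0)$ which preserves a quadratic form. In rank at least $6$, the stabilizer of a quadratic form $q$ is generated by the transvections along primitive vectors with $q=1$ \cite[Lemma 6.4]{Sal}; see also \cite[Section 5.1]{CS21}. This finishes the proof.
\end{proof}

\subsection{Step 2: The Johnson homomorphism}

\begin{proof}[Proof of Lemma \ref{step2}]
Choose a symplectic basis $\{x_i,y_i\}$ of a complement $H$ to $R$ in which every vector, except perhaps $y_1$, is admissible. As $q|_R$ is a homomorphism with cyclic image, $R$ has a basis in which all vectors but at most one are null. We use the resulting basis of $V$, and we put $\omega_i=x_i\wedge y_i$.

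The image $\tau(\I)$ contains $\wedge^3H$ \cite{JohA}. It is invariant under adding an element of $R$ to any one basis vector of $H$. Hence $\tau(\I)=\wedge^3V$.

Let $W=\tau(\T_w\cap\I)$, which lies in $\ker C$ by \eqref{eq:chill}. If $C\tau(f)=0$ and $a$ is admissible, then $[T_a,f]\in\T_w\cap\I$, since $\T_w$ is normal in $G_w$. So $(T_a-1)\ker C\subset W$. Let $\theta\in\wedge^2(a^\perp)$ be killed by the contraction $u\wedge v\mapsto\pair{u,v}$. Choose $y$ with $\pair{y,a}=1$. Changing $\theta$ by an element of $a\wedge a^\perp$, we may assume that $\theta\in\wedge^2\{a,y\}^\perp$. Then $y\wedge\theta\in\ker C$, and so
\begin{equation}\label{eq:W}
a\wedge\theta=(T_a-1)(y\wedge\theta)\in W.
\end{equation}

The kernel of $C$ is spanned by two kinds of elements:
\begin{enumerate}
\item[(i)] products of three pairwise orthogonal basis vectors;
\item[(ii)] elements $z\wedge(\omega_i-\omega_j)$, where $z$ is a basis vector other than $x_i,y_i,x_j,y_j$.
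\end{enumerate}

An element of type (i) with an admissible factor lies in $W$ by \eqref{eq:W}. Any other has at least two factors in $R$. It is therefore of the form $\rho\wedge u\wedge v$, with $\rho\in R$ null and $u,v\in\Z y_1\oplus R$. Apply \eqref{eq:W} to $\theta=u\wedge v$, with $a=x_2+\rho$ and with $a=x_2$, and subtract.

An element of type (ii) with $z$ admissible also lies in $W$ by \eqref{eq:W}. Otherwise $z\in R$ or $z=y_1$. Suppose there is $l\ne i,j$ with $x_l\perp z$. Then
\[
(x_i+x_j+x_l)\wedge(y_i-y_j)\wedge z
\]
lies in $W$ by \eqref{eq:W}, and it differs from $z\wedge(\omega_i-\omega_j)$ by elements of type (i). If there is no such $l$, then $g=3$, $k=1$, and $z=y_1$ is null. In that case $y_1+x_2$ is admissible, and $W$ contains
\[
(y_1+x_2)\wedge\big(x_2\wedge(y_2+x_1)-\omega_3\big)=y_1\wedge(\omega_2-\omega_3)+x_2\wedge(\omega_1-\omega_3).
\]
The last term is already known to lie in $W$.
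\end{proof}

\subsection{Step 3: Separating twists}
We begin with integral tori. The lantern used here is the one from \cite[Section 5.3]{CS21}.

\begin{lemma}\label{lem:integraltorus}
If $U\subset S$ is an integral torus, then $T_{\partial U}\in\T_w$.
\end{lemma}
\begin{proof}
The complement of $U$ contains an integral genus $2$ subsurface. By Lemma \ref{lem:orbits}, this contains a torus $U'$ with any prescribed integer winding numbers on a basis, together with a nonseparating curve $c$ outside $U'$ with $w(c)=\pm2$. We prescribe $(0,0)$ if $U$ has Arf invariant $0$, and $(0,1)$ if $U$ has Arf invariant $1$.

Join $U$ to $U'$ by a band missing $c$. The resulting genus $2$ subsurface $F$ has Arf invariant $1$. By Lemma \ref{lem:orbits} it is a neighborhood of a chain $a_1,\dots,a_4$ of admissible curves, so $T_{\partial F}\in\T_w$. Join $F$ by a band to the appropriate side of $c$. This gives a surface $F^+$ of genus $2$ with boundary curves $c,c'$, both of value $-2$. Extend the chain by a curve $a_5$ to a maximal chain in $F^+$. Since $a_1,a_3,a_5,c$ bound a four-holed sphere, $a_5$ is admissible. The chain relation gives $T_cT_{c'}\in\T_w$.

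The four-holed sphere $F^+\setminus(U\cup U')$ has boundary values $(1,1,-2,-2)$. In its lantern relation, one interior curve is $\partial F$, and the other two are admissible by (W2). Hence $T_{\partial U}T_{\partial U'}\in\T_w$. If $U$ has Arf invariant $0$, then $T_{\partial U'}\in\T_w$ by the chain relation, and we are done. If $U$ has Arf invariant $1$, then $U'$ has Arf invariant $0$, and the case just proved applies to $U'$.
\end{proof}

A \emph{lantern} is a four-holed sphere $L\subset S$. Call it \emph{harmless} if the commutator subgroup of $\Mod(L)$ maps into $\T_w$. Modulo its boundary twists, which are central, $\Mod(L)$ is the free group of rank $2$ obtained by pushing any one boundary component. It follows that $L$ is harmless in each of two cases.
\begin{enumerate}
\item[(H1)] Some boundary curve $b$ of $L$ is nonseparating in $S$ and has value $-1$. Then the commutator subgroup lies in $\Pi(b)$, and Corollary \ref{cor:push} applies.
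\item[(H2)] Some nonperipheral curve $c\subset L$ is admissible. Then the $\Mod(L)$-orbit of $c$ consists of admissible curves, and the quotient of $\Mod(L)$ by their twists is abelian.
\end{enumerate}

\begin{lemma}\label{lem:lantern}
Let $g\ge5$. Suppose that $S\setminus L$ is connected, or that $L$ is obtained from a two-holed torus with connected complement by cutting along a nonseparating curve. If the boundary values $w_1,\dots,w_4$ of $L$ generate a subgroup of $\Q$ containing $1$, then $L$ is harmless.
\end{lemma}
\begin{proof}
Let $d_1,\dots,d_4$ be the boundary curves of $L$. In the second case, let $d_3,d_4$ be the boundary of the two-holed torus. We first prove the following.

\emph{Claim.} If all lanterns with connected complement and boundary values $(w_1-w_3,w_2,w_3,w_4+w_3)$ are harmless, then so is $L$.

The component of $S\setminus L$ adjacent to $d_4$ has genus at least $2$, and $d_3$ lies in its boundary. By Corollary \ref{cor:ccp} we can therefore attach to $L$, along $d_4$, a pair of pants in this component whose other boundary curves $d',d''$ have values $-1-w_3$ and $w_4+w_3$, and which does not disconnect the component. Call the resulting five-holed sphere $P$.

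Consider the lanterns in $P$ which have $d_2,d_3,d'$ as boundary curves. These are harmless by (H2), since a curve enclosing $d_3$ and $d'$ is admissible. The lanterns in $P$ which have $d_2,d_3,d''$ as boundary curves are harmless by the hypothesis of the Claim. The commutator subgroups for these two families generate a normal subgroup $N$ of $\Mod(P)$ which maps into $\T_w$.

The group of pushes of $d_2$ in $P$ is generated by the central twist $T_{d_2}$ and by the pushes around $d_3$, $d'$ and $d''$. Modulo $N$, the push around $d_3$ commutes with the other two, and so is central in this group. Hence the pushes of $d_2$ in $L$ commute modulo $N$. This proves the Claim.

One application of the Claim reduces the second case of the lemma to the first, without changing the group generated by the values. In the first case we may label the boundary as we like. So we may add any one value to a second, provided that we subtract it from a third. Running the Euclidean algorithm on the first three values and compensating in the fourth, we reach $(0,0,u,-2-u)$. The group generated by $u$ and $2+u$ contains $1$. Compensating now in the second value, we can make the first equal to $-1$. Then (H1) applies.
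\end{proof}

\begin{proof}[Proof of Lemma \ref{step3}]
We argue by the genus of $F$.

\para{Genus 1}
By Lemma \ref{lem:integraltorus}, we may assume $k\ge2$. Let $U$ be a torus with geometric basis $a,y$, where $a$ is admissible. Joining $U$ by a band to a nonseparating curve $e\subset S\setminus U$ produces a two-holed torus with connected complement. Its boundary values are $u$ and $-2-u$, where $u$ is the value of $e$. Cutting it along $a$ or $y$ gives a lantern $L$ containing $\partial U$. If $L$ is harmless and $c\subset L$ is a curve, then $[T_c^{\pm1},T_{\partial U}]\in\T_w$, so we may replace $U$ by $T_c^{\pm1}(U)$. We do this twice.

First take a unit pair $(e^*,e)$ outside $U$, with $u=-1$, and cut along $y$. The lantern is harmless by (H1). Let $c$ enclose $e$ and one copy of $y$. The homology of $T_c(U)$ is spanned by $y$ and $a\pm e$, and one of the classes $e^*\pm y$ is orthogonal to both. So the holonomy of $T_c(U)$ is generated by $h(y)$, and this holonomy also occurs in the complement of $T_c(U)$.

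We may thus assume that $h(y)$ occurs in $S\setminus U$. Choose $e$ so that $u\equiv w(y)\pmod\Z$ and $u$ has odd numerator in lowest terms. Cut along $a$. The boundary values $(0,0,u,-2-u)$ generate a group containing $1$, so the lantern is harmless by Lemma \ref{lem:lantern}. Let $c$ enclose $e$ and one copy of $a$, meeting $y$ once. Then $w(c)=\pm(1+u)$, so one of the tori $T_c^{\pm1}(U)$ is integral. Lemma \ref{lem:integraltorus} completes this case.

\para{Genus 2}
Choose a unit pair $(a,b)$ in $F$, and a torus $U\subset F$ disjoint from it. Let $b'$ be the band sum of $\partial U$ with the side of $b$ of value $-1$, along an arc in $F$ missing $a$. Then $b\cup b'$ bounds a two-holed torus containing $U$, with both values $-1$. Cut it along an admissible curve in $U$. In the resulting lantern relation, one interior curve is $\partial U$ and the other two are admissible. By the genus $1$ case, $T_bT_{b'}\in\T_w$. The chain relation for $(b,a,b')$ gives
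\[
T_{\partial U}T_{\partial F}=(T_{b'}T_bT_a)^4\in\T_w,
\]
and so $T_{\partial F}\in\T_w$.

\para{Genus $j\ge3$}
Remove from $F$ disjoint subsurfaces of genera $1$, $1$ and $j-2$. The lantern relation in what is left expresses $T_{\partial F}$ in terms of separating twists of smaller genus.
\end{proof}

\section{Connected components and monodromy groups of strata}\label{sec:strata}

In this section we prove Theorems \ref{A} and \ref{B}. After recalling the classification over moduli space, we describe three surgeries and the mapping classes they produce. We apply them first to strata with at most two singularities, and then in general.

\subsection{Flat geometry and monodromy}
In intermediate steps we allow $\sing$ to have entries equal to $0$. These are marked regular points, and do not affect the set of components.

\begin{theorem}[\cite{KZ} for $k=1$; \cite{Lan,CM,CG} for $k=2$; {\cite[Theorem 1.1]{AA}} in general]\label{thm:moduli}
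Suppose that all $m_i\ge0$ if $k=1$.
\begin{enumerate}
\item Assume \eqref{range}. If the Arf invariant is undefined, then $\HM(\sing)$ has exactly one primitive non-hyperelliptic component. Otherwise it has exactly one for each value of the Arf invariant, except that for $(k,g)=(1,3)$ only the odd value occurs.
\item For $g\ge3$, the stratum contains primitive differentials, with either Arf invariant when this is defined. For $(k,g)=(1,2)$ it is nonempty, and the Arf invariant is odd when defined.
\end{enumerate}
\end{theorem}

Given $(X,\xi)$, let $S$ be the complement of small disks about the points of $Z$. Let $\Gamma(\xi)\le\Mod(S)$ be the preimage of the monodromy group under $\Mod(S)\to\Mod(X,Z)$. Thus $f\in\Gamma(\xi)$ when $\xi$ and $f^*\xi$ are joined by a path in the stratum over the Teichm\"uller space of $(X,Z)$. The group $\Gamma(\xi)$ contains the boundary twists. Winding numbers are constant along paths, so $\Gamma(\xi)\le G_w$.

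Away from $Z$, write $\xi=\omega^k$, where $\omega$ is a $1$-form with values in a flat line bundle $\mathcal L$. This bundle has order $k$ when $\xi$ is primitive. A \emph{perturbation} of $\omega$ over a region of $X$ is a smooth closed $\mathcal L$-valued $1$-form $\eta$ such that $|\eta(v)|<|\omega(v)|$ for all tangent vectors $v\neq0$, and such that $\eta/\omega$ is a holomorphic function near each point of $Z$ in the region. Local primitives of $\omega+\eta$ are then orientation-preserving charts. So $(\omega+\eta)^k$ is a $k$-differential for a new complex structure, with the same orders as $\xi$. Perturbations form a convex set.

\subsection{Three surgeries}

\begin{construction}[Attaching a handle]\label{con:handle}
Let $(X,\xi)$ be primitive, with a point $z\in Z$ of order $m>-k$. Slit $X$ along a short horizontal segment $\sigma$ from $z$ to a regular point $p$. Insert a rectangle $\sigma\times[0,\varepsilon]$, and glue its two vertical sides to each other. The result $(Y,\xi_\varepsilon)$ has one more handle, and $z$ now has order $m+2k$.

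The rectangle becomes a cylinder, whose core $a$ is admissible. The vertical sides become an arc $\beta$, which $a$ crosses once. Cutting along $\beta$ recovers $X\setminus(Z\cup\{p\})$ topologically. The boundary component at $p$ has value $-1$, so $\beta$ is a unit cut, and $S_\beta$ is the complement of disks about $Z$ in $X$. The new handle is spanned by a unit pair, so the Arf invariant is unchanged.
\end{construction}

The next lemma is related to the transport of holes along paths in \cite{EMZ}.

\begin{lemma}\label{lem:handle}
The group $\Gamma(\xi_\varepsilon)$ contains $T_a$ and $\Pi(\beta)$. It also contains $T_c$, where $c$ is a circle about $z$ in $X$ enclosing $\sigma$.
\end{lemma}
\begin{proof}
Shearing the cylinder gives $T_a$. Cutting along the round circle $c$ and rotating the inside through a full turn gives $T_c$. The group $\Gamma(\xi_\varepsilon)$ does not depend on $\varepsilon$, so for each element of $\Pi(\beta)$ we may take $\varepsilon$ as small as we like.

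Let $\gamma$ be a loop in $X\setminus Z$ based at $p$, with $h(\gamma)=0$. Let $X_0\subset X$ be the complement of very small disks about $p$ and the points of $Z$. There is an isotopy $F_s$ of $X$, equal to the identity near the disks about $Z$, which carries a neighborhood of the disk about $p$ along $\gamma$ by parallel translation. Since $h(\gamma)=0$, the map $F_1$ is the identity on that neighborhood. It represents the element of $\Pi(\beta)$ corresponding to $\gamma$. We identify $F_s^*\mathcal L$ with $\mathcal L$ by continuity in $s$. For $s=1$ this identification is the identity near $\partial X_0$, again because $h(\gamma)=0$.

Take flat coordinates $x+iy$ along $\sigma$. Let $\eta=i\psi(y)\,dy$, where $\psi\ge0$ is a bump function of integral $1$ with very narrow support. This is a closed form on $X_0$, supported in a strip about $\sigma\cap X_0$. Adding $\varepsilon\eta$ to $\omega$ widens the strip by $\varepsilon$. So $(X_0,\omega+\varepsilon\eta)$ is the complement in $Y$ of a neighborhood $N$ of $\beta\cup Z$. Consider the two consecutive paths of forms on $X_0$ given by
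\[
F_s^*\omega+\varepsilon\eta\qquad\text{and}\qquad F_1^*\omega+\varepsilon\big((1-s)\eta+sF_1^*\eta\big),\qquad 0\le s\le1.
\]
For small $\varepsilon$, each second term is a perturbation of the first term, by compactness. All of these forms agree near $\partial X_0$, so we may glue $N$ back in. This gives a path in the stratum from $\xi_\varepsilon$ to its pullback by $F_1$.
\end{proof}

\begin{construction}[Attaching a rotating piece]\label{con:rotate}
Let $k\ge2$, and let $\ell\ge1$ be an integer not divisible by $k$. Suppose $(X,\xi)$ has points of orders $1-k$ and $\ell-k$. These are cone points of angles $2\pi/k$ and $2\pi\ell/k$. The differential $u^{-1-k}(u-1)^{\ell+1}du^k$ on the sphere has poles of orders $k+1$ and $k+\ell$. As these orders are not divisible by $k$, neighborhoods of the poles are isometric to exteriors of disks in cones of the same two angles. Remove round neighborhoods of the two cone points and the two poles, scale the sphere down, and glue along circles $e,e'$, matching horizontal directions.

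The result has one more handle, and the two points are replaced by one point $z$ of order $\ell+1$. As boundary curves of the inserted piece, $e$ and $e'$ have values $1/k$ and $\ell/k$. In particular the result is primitive. If $k$ is odd then $\bar q(e)=0$, so the Arf invariant is unchanged when it is defined.
\end{construction}

\begin{lemma}\label{lem:rotate}
The monodromy group of this surface contains $T_e^\ell T_{e'}$. The same holds after a small handle is attached at $z$.
\end{lemma}
\begin{proof}
Cut along $e$ and $e'$, and reglue after rotating each through the angle $\theta$ about the vertex of its cone. A loop enters the inserted piece as often as it leaves it, so the rotational holonomy does not change. We obtain a path of $k$-differentials. At $\theta=2\pi\ell/k$, the circle $e$ has made $\ell$ turns and $e'$ has made one, in the same sense.
\end{proof}

\begin{construction}[Breaking up a singularity]\label{con:break}
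Let $(X,\xi)$ be primitive, and let $z\in Z$ have order $m=\sum_{j\in J}m_j$, with all $m_j\ge0$ if $k=1$. Let $u$ be a holomorphic coordinate on a disk $D$ centered at $z$. For small $\mathbf u=(u_j)\in\C^J$, put
\[
\omega_{\mathbf u}=\omega\prod_{j\in J}(1-u_j/u)^{m_j/k},
\]
using the branch close to $\omega$ near $\partial D$. A \emph{breaking} of $\xi$ is a differential equal to $\omega_{\mathbf u}^k$ on $D$ and to $(\omega+\eta)^k$ outside $D$, where $\eta$ is a perturbation equal to $\omega_{\mathbf u}-\omega$ near $\partial D$. It has order $m_j$ at $u_j$, with orders adding when points coincide. Outside $D$ it has the same framing as $\xi$. So it is primitive, and its Arf invariant, if defined, is that of $\xi$.
\end{construction}

\begin{lemma}\label{lem:break}
For small $\mathbf u$ there are breakings $\xi_{\mathbf u}$ which depend continuously on $\mathbf u$, with $\xi_{\mathbf 0}=\xi$. When the $u_j$ are distinct, the monodromy group of $\xi_{\mathbf u}$ contains every order-preserving braid in $D$. Moreover $\Gamma(\xi_{\mathbf u})$ contains $\Gamma(\xi)$, regarded as a group of mapping classes supported outside $D$.
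\end{lemma}
\begin{proof}
On a collar of $\partial D$, the closed form $\omega_{\mathbf u}-\omega$ tends to zero with $\mathbf u$. It is exact if $k=1$, since it is then holomorphic on $D$. It is also exact if $\mathcal L$ is nontrivial on the collar. In these cases we obtain $\eta$ by cutting off a primitive.

In the remaining case, $\mathcal L$ is nontrivial on $X\setminus(D\cup Z)$, so $H^2_c(X\setminus(D\cup Z);\mathcal L)=0$. A closed form near $\partial D$ with period $1$ therefore extends to a closed form $\eta_0$ which vanishes near the other points of $Z$. Subtract a small multiple of $\eta_0$ from $\omega_{\mathbf u}-\omega$ to make it exact, cut off a primitive, and add the multiple back.

In each case $\eta$ depends continuously on $\omega_{\mathbf u}$. Moving the $u_j$ thus realizes all order-preserving braids. By convexity, any two breakings with the same $\mathbf u$ are joined by a path of breakings. Note also that for small $\mathbf u$, a breaking for $D$ is a breaking for any given smaller disk.

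Let $f\in\Gamma(\xi)$ be the identity on $D$, and let $\xi_s$ be a smooth path from $\xi$ to $f^*\xi$. After shrinking $D$ and pulling back by an isotopy, we may assume that $u$ is holomorphic on $D$ for every $s$. This changes $f$ at most by a power of $T_{\partial D}$, which is a braid. For small $\mathbf u$, the construction above can be carried out continuously in $s$. It gives a path from a breaking of $\xi$ to a breaking of $f^*\xi$. The latter is the pullback by $f$ of a breaking of $\xi$. Hence $f\in\Gamma(\xi_{\mathbf u})$.
\end{proof}

\subsection{Strata with at most two singularities}

\begin{proposition}\label{prop:small}
Assume \eqref{range} and $n\le2$. Let $\xi$ lie in a primitive non-hyperelliptic component $\mathcal H$.
\begin{enumerate}
\item We have $\T_w\le\Gamma(\xi)$, and $\mathcal H$ contains a differential on a non-hyperelliptic curve.
\item If $n=1$, then $\mu(\Gamma(\xi))=2(\Z/k\Z)$.
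\item If $n=2$, then $t(\Gamma(\xi))$ contains $2\partial_1$, and it contains $\partial_1$ if $km_1$ is even.
\end{enumerate}
\end{proposition}
\begin{proof}
None of the statements depends on the choice of $\xi\in\mathcal H$, so we may compute on several surfaces in $\mathcal H$. If $n=2$, then $\partial_2=-\partial_1$ and $m_1\equiv m_2\pmod2$. We may therefore assume that $m_1\ge k(g-1)$.

(1) Use Theorem \ref{thm:moduli}(2) to choose a primitive differential of genus $g-1$ in which $m_1$ is replaced by $m_1-2k\ge0$, with the Arf invariant of $\mathcal H$ if this is defined. Attach a handle by Construction \ref{con:handle}. By Lemmas \ref{lem:handle} and \ref{lem:transitive}, the group $\Gamma(\xi_\varepsilon)$ saturates $\beta$. By Proposition \ref{prop:saturate}, it contains $\T_w$.

By Lemma \ref{step3}, its image in $\Mod(\Sigma_g)$ contains all separating twists. For $g\ge3$ these do not all commute with a hyperelliptic involution. So the component of $\xi_\varepsilon$ contains non-hyperelliptic curves, and it equals $\mathcal H$ by Theorem \ref{thm:moduli}(1).

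For the other parts we need one more surface. Suppose $k\ge2$ and that $\ell=m_1-2k-1$ is not divisible by $k$. Choose a differential of genus $g-2\ge3$ in which $m_1$ is replaced by the two orders $1-k$ and $\ell-k$, with the Arf invariant of $\mathcal H$ if this is defined. Apply Construction \ref{con:rotate}, and then attach a small handle at $z$. As in (1), the result lies in $\mathcal H$. By Lemma \ref{lem:rotate}, its monodromy group contains $f=T_e^\ell T_{e'}$.

(2) Here $R=0$, so $G_w=G_w^\partial$, and we may assume $k\ge3$. Since $m_1=k(2g-2)$, we have $k\nmid\ell$. The element $f$ acts on homology as $T_e^{\ell+1}$. By \eqref{eq:mu}, $\mu(f)=(\ell+1)/k=2g-4$.

Now repeat Construction \ref{con:rotate} with $\ell=m_1-1$, starting in genus $g-1$ and attaching no further handle. The result is not in a hyperelliptic component, since a $k$-differential whose only singularity is a Weierstrass point of a hyperelliptic curve is a $k$th power. So it lies in $\mathcal H$, and it gives an element with $\mu=2g-2$. The difference of these two values is $2$.

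(3) By \eqref{eq:t}, the twist $T_{\partial_1}$ and the twist $T_c$ of Lemma \ref{lem:handle} have $t$ equal to $\pm(m_1+k)\partial_1$ and $\pm(m_1-k)\partial_1$. So $t(\Gamma(\xi))=N\Z\partial_1$, where $N$ divides $2k$ and $m_1+k$.

If $k\mid m_1-1$, which includes the case $k=1$, then $N$ is coprime to $k$. Hence $N\mid2$, and $N=2$ forces $k$ and $m_1$ to be odd. If $k\nmid m_1-1$, then $f$ is available, and $t(f)=\ell([e]+[e'])=\pm\ell\partial_1$. So $N$ divides $m_1-1$, and hence also $k+1$. Once more $N\mid2$, and $N=2$ forces $k$ and $m_1$ to be odd.
\end{proof}

\subsection{The proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{B}]
We first show that $\Gamma(\xi)=G_w$ for $\xi\in\mathcal H$. For $n=1$ this follows from Proposition \ref{prop:small} and Theorem \ref{C}. Let $n\ge2$.

Choose a primitive differential $\xi_0$ with a single zero on a non-hyperelliptic curve, with the Arf invariant of $\mathcal H$ if this is defined. Break up the zero in a disk $D$ into points of orders $m_1,\dots,m_n$. For small $\mathbf u$, all the $\xi_{\mathbf u}$ are primitive and lie on non-hyperelliptic curves. By Theorem \ref{thm:moduli}, those with distinct $u_j$ lie in $\mathcal H$. Fix one of them, and write $\Gamma$ for its group. By Lemma \ref{lem:break}, $\Gamma$ contains all pure braids in $D$. It also contains $\Gamma(\xi_0)$, which is supported on $S_0=S\setminus D$.

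Fix $i$. Choose $\mathbf u^*$ in which the $u_j$ with $j\ne i$ coincide and differ from $u_i$. Then $\xi_i:=\xi_{\mathbf u^*}$ has two marked points, and Proposition \ref{prop:small} applies to it. For $\mathbf u$ close to $\mathbf u^*$ with the same $i$th coordinate, $\xi_{\mathbf u}$ is a breaking of $\xi_i$. By Lemma \ref{lem:break}, $\Gamma$ contains a copy of $\Gamma(\xi_i)$ supported on $S_i=S\setminus D_i$, where $D_i\subset D$ is a disk containing all marked points except the $i$th. The pure braid group of $D$ is transitive on such disks, so this holds for every choice of $D_i$.

\emph{The group $\Gamma$ contains $\T_w$.}
Choose a unit pair $(a,b)$ in $S_0$. Then $T_a\in\Gamma$, and $h$ is onto on $\pi_0=\pi_1((S_0)_b)$. The group $\pi_1(S_b)$ is generated by $\pi_0$ and by standard loops $\lambda_i$ about the marked points in $D$. Choose $D_i$ disjoint from $\lambda_i$, and choose $\gamma_i\in\pi_0$ with $h(\gamma_i)=h(\lambda_i)$. The kernel of $h$ in $\pi_1(S_b)$ is generated by its intersection with $\pi_0$ and by the $\pi_0$-conjugates of the $\lambda_i\gamma_i^{-1}$. Each of these loops lies in some $(S_i)_b$. The corresponding push lies in $\Gamma(\xi_i)$, by Corollary \ref{cor:push} and Proposition \ref{prop:small}(1). Thus $\Pi(b)\le\Gamma$. Lemma \ref{lem:transitive} and Proposition \ref{prop:saturate} give $\T_w\le\Gamma$.

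\emph{The group $\Gamma$ contains $G_w^\partial$.}
Elements of $\Gamma(\xi_0)$ lie in $G_w^\partial$, and $\mu$ takes the same value on them in $S_0$ as in $S$. So this follows from Proposition \ref{prop:small}(2) and Theorem \ref{C}.

\emph{We have $t(\Gamma)=t(G_w)$.}
Apply Proposition \ref{prop:small}(3) to $\xi_i$. The multitwists found there can equally be evaluated in $S$ by \eqref{eq:t}. So $t(\Gamma)$ contains $2\partial_i$ for all $i$, and contains $\partial_i$ when $km_i$ is even. Suppose $km_i$ and $km_j$ are both odd. The twist about a curve in $D$ enclosing just these two points has $t=\pm(m_i+m_j+k)(\partial_i+\partial_j)$, which is an odd multiple of $\partial_i+\partial_j$. Together these elements generate $R_0$, and Lemma \ref{lem:t} gives the claim.

Hence $\Gamma=G_w$. An element of $\Mod(\Sigma_g,Z)$ which stabilizes $w$ preserves the orders of the points, and every order-preserving permutation is realized by a braid in $D$. This proves the first assertion of the theorem.

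For the second assertion, observe that
\begin{equation}\label{eq:push}
\text{two $k$-framings with the same orders $m_i$ and the same $\phi$ differ by point-pushes.}
\end{equation}
Indeed, their difference lies in $H^1(\Sigma_g;\frac rk\Z)$, and (W4) applies because $r=\gcd(\sing)$. So any element of $\Mod(\Sigma_g)$ stabilizing $\phi$ has a lift stabilizing $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By prescribing values on a basis, every $(k,r)$-structure lifts to a $k$-framing with orders $\sing$. The loops about the points of $Z$ contribute the subgroup $\frac dk\Z/\Z$ to its holonomy. So the lift is primitive if and only if the structure is.

The Arf invariant is defined exactly when $k$ is odd and $r$ is even, and it then depends only on $\phi$. By Lemma \ref{lem:orbits}, the primitive $(k,r)$-structures form two $\Mod(\Sigma_g)$-orbits in this case and one orbit otherwise. By Theorem \ref{thm:moduli}, these orbits correspond bijectively to the primitive non-hyperelliptic components $\mathcal H$ of $\HM(\sing)$, except that the even orbit is missed when $(k,g)=(1,3)$.

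The group $\Mod(\Sigma_g)$ acts transitively on the components of $\HT(\sing)$ over $\mathcal H$. The stabilizer of such a component is its monodromy group, which by Theorem \ref{B} is the stabilizer of its structure $\phi$. So $\phi$ maps these components bijectively onto the corresponding orbit.

It remains to count. The $(k,r)$-structures form a torsor over $H^1(\Sigma_g;\Z/r\Z)$, and their reductions modulo $d$ are equidistributed in $H^1(\Sigma_g;\Z/d\Z)$. The proportion of surjective classes in the latter group is $\prod_{p\mid d}(1-p^{-2g})$. In the exceptional case, each of the $28$ odd spin structures in genus $3$ has $(r/2)^6$ lifts.
\end{proof}

\end{document}
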